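\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\title[Littlewood--Richardson coefficients and an exchange relation]{Littlewood--Richardson coefficients and an exchange relation for tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corol}{Corollary}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\T{{\bf T}}
\newcommand\Tt{{\bf \tilde T}}
\newcommand\tz{{\tilde 0}}
\newcommand\up{\triangle}
\newcommand\dn{\nabla}
\newcommand\ket[1]{\left|#1\right\rangle}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\begin{abstract}
We give a short proof that the transfer matrices of the puzzle model commute, and that puzzles
compute Littlewood--Richardson coefficients and their Molev--Sagan and Knutson--Tao extensions
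to factorial Schur functions. All these statements follow from one identity for a single row of
tiles. The proof uses no Yang--Baxter equation, no recurrence for the coefficients and no tableaux.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
Littlewood--Richardson coefficients are the structure constants for the multiplication of Schur
functions. Knutson, Tao and Woodward \cite{KTW} showed that they count certain tilings, called
puzzles. Knutson and Tao \cite{KT} added a weighted tile which accounts for factorial Schur
functions, including the problem of Molev and Sagan \cite{MS}, where the two factors have
different second alphabets. The first of these proofs goes through honeycombs, and the second
through a recurrence that must be checked on puzzles. One can also put puzzles in bijection with
tableaux \cite{Vak,Pur} and prove a tableau rule. In the factorial case this was done by
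Kreiman \cite{Kre}, who extended the involution of Stembridge \cite{Ste}.

Zinn-Justin \cite{ZJ} explained the puzzle rule by the {\em integrability}\/ of the tiling model.
The main theorem of that paper \cite[Theorem 1]{ZJ} states that three kinds of transfer matrices
commute. It is derived from two Yang--Baxter equations, and is then used to identify numbers of
puzzles with Littlewood--Richardson coefficients \cite[Theorem 4]{ZJ}. A separate application of
the Yang--Baxter equation, inside a hexagon, gives the product formulae for factorial Schur
functions \cite[\S6]{ZJ}. The later proofs of \cite{KZJ,FGX}, which cover more general problems,
also rest on Yang--Baxter equations, combined with restriction to fixed points or with divided
difference recurrences.

Here we prove these results of \cite{ZJ} by a more elementary method. The tiles carry green and
red lines. We give each green line a variable $x$ and each red line a variable $\xi$, and write
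down a factor $x-\xi$ for each pair of lines that has yet to cross. Two lines can cross in three
ways, which correspond to the three terms of
\begin{equation}\label{three}
x-\xi=(x-y)+(z-\xi)+(y-z).
\end{equation}
Antisymmetrizing in each set of variables removes the terms in which two lines of the same color
collide. Proposition \ref{row} makes this precise for one row of tiles. Its proof is an induction
with four cases, and it is the only computation with tiles that we need. The transfer matrices then
commute because they act as multiplication by functions. The product formulae follow by comparing
the top of a puzzle with its bottom and expanding a Vandermonde determinant.

The theorems are known, and several ingredients of the proof have appeared elsewhere. The tiles
and their colored lines are those of \cite{ZJ}, where \eqref{three} is the one nontrivial case of
the Yang--Baxter equation. Our antisymmetrized function is of the type used by Widom \cite{Wid}
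and Kalugin \cite{Kal} in the coordinate Bethe Ansatz for square-triangle tilings. It also has
the shape of the Sergeev--Pragacz formula, from which Bergeron and Garsia \cite{BG} derived the
Littlewood--Richardson rule. For $y=z=0$, the exchange relation below is, up to signs, that of the
cohomological Hall algebra of the quiver $A_2$ \cite[\S2.8]{KS}. Cancelling terms inside an
alternant is the principle of \cite{Ste}. What we have not found in the literature is Proposition
\ref{row} and the derivation of the puzzle rules from it.

The plan is the following. Section \ref{model} describes the tiles. Section \ref{wave} introduces
the exchange relation and proves the row identity. The commutation theorem is deduced in section
\ref{commut}, and the puzzle rules in section \ref{product}. These last two sections are
independent of each other.

\section{The tiling model}\label{model}
\subsection{Tiles}
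Each elementary triangle of the triangular lattice has one side $\diagup$, one side $\diagdown$
and one horizontal side. The side $\diagup$ is on the left of an up-pointing triangle and on the
right of a down-pointing one. A {\em tiling}\/ is a labelling of the edges by $-,+,0,\tz$ such
that every triangle, of either orientation, is one of the following tiles \cite[Fig.~1]{ZJ}:
\begin{equation}\label{tiles}
\begin{array}{c|cccccccc}
&\alpha_-&\alpha_+&\beta_-&\beta_+&\beta_0&\gamma_-&\gamma_+&\gamma_0\\\hline
\diagup&-&+&0&-&+&+&\tz&-\\
\diagdown&-&+&+&0&-&\tz&-&+\\
\text{horizontal}&-&+&-&+&0&-&+&\tz
\end{array}
\end{equation}
The tiles $\beta$ and $\gamma$ are glued in pairs along their edges $0$ and $\tz$. The tiles
$\alpha$ and $\beta$ are the pieces of ordinary puzzles, and a pair of tiles $\gamma_0$ is the
equivariant piece of \cite{KT}.

We index the horizontal edges by $(p,q)\in\Z^2$, the edge $(p,q)$ having its midpoint at
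$\bigl(\frac12(p-q),\frac{\sqrt3}2(p+q)\bigr)$. Its {\em level}\/ is $p+q$. The triangles
$\up(p,q)$ above it and $\dn(p,q)$ below it form the {\em cell}\/ $(p,q)$. The row between levels
$p+q+1$ and $p+q$ reads, from left to right,
\[
\ldots,\ \dn(p,q+1),\ \up(p,q),\ \dn(p+1,q),\ \up(p+1,q-1),\ \ldots
\]
Let $y_p$, $z_q$ ($p,q\in\Z$) and $t_\pm$ be parameters. A tile $\gamma_0$ on $\up(p,q)$ has weight
$y_p-z_q$, a down-pointing tile $\gamma_\pm$ has weight $t_\pm$, and all other tiles have weight
$1$. The weight of a tiling is the product of the weights of its tiles.

\subsection{Paths}\label{paths}
We color the edges according to their labels:
\[
\begin{array}{c|ccc}
&\diagup&\diagdown&\text{horizontal}\\\hline
\text{green}&-,\ 0&0,\ \tz&-,\ \tz\\
\text{red}&0,\ \tz&+,\ 0&+,\ \tz
\end{array}
\]
Each tile has zero or two sides of each color. Joining them produces green and red lines, which
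determine the tiling. The tile $\beta_0$ is empty, the tiles containing both colors are
$\beta_\pm$ and $\gamma_0$, and lines of the same color never meet.

We follow the lines downwards. A green line that enters a row through the edge $(p,q)$ leaves it
through $(p-1,q)$ if it runs through a pair of tiles $\gamma_-$. Otherwise it leaves through
$(p+m,q-1-m)$, where $m\ge0$ is the number of pairs $\beta_+$ on its way. Red lines behave in the
same way, with the two indices exchanged and with $\gamma_+,\beta_-$ in place of
$\gamma_-,\beta_+$. Thus, in the absence of tiles $\gamma_\pm$, {\em the index $p$ of the cells
visited by a green line, and the index $q$ for a red line, never decrease}. This index is constant
as long as the line meets no line of the other color, and we then say that the line is straight.

A {\em state}\/ is a labelling of the edges of one level in which all but finitely many labels are
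$0$. Its green and red edges are called particles. For states $f$ and $g$, with $f$ above $g$, let
$Z(f,g)$ be the total weight of the tilings of the strip between them. A down-pointing tile with
top label $0$ is $\beta_0$, and so is a tile lying between two of these. Hence a row below a given
state has finitely many tilings, each of them empty far to the left and to the right.

\section{Wave functions and the row identity}\label{wave}
\subsection{The exchange relation}
Let $\A$ be the associative algebra, over the ring of parameters, with generators $G_p$, $R_q$
($p,q\in\Z$) and relations
\begin{equation}\label{rel}
G_p^2=R_q^2=0,\qquad G_pR_q=R_qG_{p+1}+R_{q+1}G_p+(y_p-z_q)R_qG_p.
\end{equation}
Each term on the right of the last relation begins with $R_q$ or ends with $G_p$, so that
\begin{equation}\label{sq}
R_qG_pR_qG_p=0.
\end{equation}
The {\em word}\/ $W(f)\in\A$ of a state $f$ is the product, from left to right, of one factor for
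each edge $(p,q)$. The factor is $1$, $G_p$, $R_q$ or $R_qG_p$ according as the label is $0$, $-$,
$+$ or $\tz$.

\subsection{Wave functions}
Define functions $\varphi_p(x)$ and $\chi_q(\xi)$, for all $p,q\in\Z$, by
\[
\varphi_1=\chi_1=1,\qquad \varphi_{p+1}=(x-y_p)\varphi_p,\qquad \chi_{q+1}=(z_q-\xi)\chi_q.
\]
Consider a word $W$ whose green letters are $G_{p_1},\ldots,G_{p_k}$ from left to right, and whose
red letters are $R_{q_1},\ldots,R_{q_l}$ from right to left. Write $i\prec j$ if the $i$th green
letter stands to the left of the $j$th red letter, and set
\begin{equation}\label{psi}
\Psi(W)=\Alt\Biggl[\,\prod_{i=1}^k\varphi_{p_i}(x_i)\prod_{j=1}^l\chi_{q_j}(\xi_j)
\prod_{i\prec j}(x_i-\xi_j)\Biggr].
\end{equation}
Here $\Alt$ is the signed sum over all permutations of the $x_i$ and all permutations of the
$\xi_j$.

\begin{lemma}\label{welldef}
$\Psi$ is a well-defined linear map on the part of $\A$ spanned by the words with $k$ green and $l$
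red letters.
\end{lemma}
\begin{proof}
If $W$ contains $G_pG_p$ or $R_qR_q$, the bracket in \eqref{psi} is symmetric in the two
corresponding variables, so $\Psi(W)=0$. Replacing a factor $G_pR_q$ of $W$ with $R_{q'}G_{p'}$
does not change the numbering of the letters, and removes exactly one pair $i\prec j$. The last
relation of \eqref{rel} therefore reduces to
\[
(x-\xi)\varphi_p\chi_q=\varphi_{p+1}\chi_q+\varphi_p\chi_{q+1}+(y_p-z_q)\varphi_p\chi_q,
\]
which is \eqref{three}.
\end{proof}

We call $\Psi(f):=\Psi(W(f))$ the {\em wave function}\/ of the state $f$. For
$I=\{p_1<\cdots<p_k\}$ and $J=\{q_1<\cdots<q_l\}$, put
\[
a_I=\det\bigl(\varphi_{p_i}(x_{i'})\bigr),\qquad b_J=\det\bigl(\chi_{q_j}(\xi_{j'})\bigr),\qquad
\Pi=\prod_{i=1}^k\prod_{j=1}^l(x_i-\xi_j).
\]
The products $a_Ib_J$ are linearly independent. Those with $I,J\subset\Z_{>0}$ form a basis of the
polynomials antisymmetric in each set of variables. If $f$ has its green particles at $p\in I$ and
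its red particles at $q\in J$, then
\begin{equation}\label{sep}
\Psi(f)=\begin{cases}
a_Ib_J&\text{if all red particles are left of all green ones,}\\
a_Ib_J\,\Pi&\text{if all green particles are left of all red ones.}
\end{cases}
\end{equation}
For other states we only need the leading term.

\begin{lemma}\label{lead}
Let $f$ be a state with no label $\tz$, with $I,J$ as above, and assume that $y=z=0$ or
$I,J\subset\Z_{>0}$. Let $m_j$ be the number of green particles to the left of the $j$th red one.
Then the $q_j+m_j$ form an increasing sequence $J^*$, and
\[
\Psi(f)=a_Ib_{J^*}+\text{terms of lower total degree in the $\xi_j$}.
\]
For $y=z=0$, the wave functions of the states without $\tz$ on a given level, with given $k$ and
$l$, are linearly independent.
\end{lemma}
\begin{proof}
To each non-green edge $(p,q)$ of the level, attach $q$ plus the number of green particles on its
left. This number increases by $1$ when we move left to the next non-green edge. So the $q_j+m_j$
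increase with $j$, and $(I,J^*)$ determines $f$. The leading terms of $\chi_q(\xi_j)$ and
$x_i-\xi_j$ are $(-\xi_j)^{q-1}$ and $-\xi_j$, which gives the formula. A linear relation between
wave functions would give, in top degree, a relation between distinct products $a_Ib_{J^*}$.
\end{proof}

\subsection{The row identity}
Let $\widetilde W(f)$ be defined like $W(f)$, except that a label $-$ contributes
$G_p+t_-G_{p-1}$ and a label $+$ contributes $R_q+t_+R_{q-1}$.

\begin{prop}\label{row}
Assume that $t_+=0$ or $t_-=0$. For every state $f$, we have in $\A$
\[
\widetilde W(f)=\sum_g Z(f,g)\,W(g),
\]
where $g$ runs over the states one level below $f$.
\end{prop}
\begin{proof}
We tile the row below $f$ from left to right. Fix a triangle $\up(p,q)$ of this row, and write
$G=G_p$, $R=R_q$, $G'=G_{p+1}$, $R'=R_{q-1}$. Let $P$ be the product of the factors of
$\widetilde W(f)$ to the left of its apex. For a label $\epsilon$, consider the tilings of the part
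of the row to the left of $\up(p,q)$ which give the label $\epsilon$ to its left side. Let
$L_\epsilon$ be the sum, over these tilings, of the weight times the word read along the bottom. We
claim that
\begin{equation}\label{inv}
P=L_++L_-G+L_\tz R,\qquad L_0G=L_-R_{q+1}G.
\end{equation}
Far to the left this holds, since $P=L_+=1$ and the other $L_\epsilon$ vanish. Far to the right
only $L_+$ survives, and the first equality is the proposition. It remains to pass from $\up(p,q)$
to $\up(p+1,q-1)$.

First add the triangle $\up(p,q)$, and let $M_\epsilon$ be the analogous sum with label $\epsilon$
on its right side. From \eqref{tiles} we read
\begin{align*}
M_-&=L_++L_-G+L_\tz R,& M_0&=L_-R,\\
M_+&=L_+R+L_0G+(y_p-z_q)L_-RG,& M_\tz&=L_+G.
\end{align*}
By \eqref{inv}, $M_-=P$ and $PR=L_+R+L_-GR$. Expand $GR$ by \eqref{rel} and use the second equality
of \eqref{inv}. This gives the first of the identities
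\begin{equation}\label{aux}
PR=M_++M_0G',\qquad PRG'=M_+G',\qquad t_-PG=t_-M_\tz.
\end{equation}
The second follows from the first, since $G'^2=0$. The third holds because $G^2=0$ and $L_\tz$ is a
multiple of $t_+$.

Now add the triangle $\dn(p+1,q)$, whose top label is given by $f$. From \eqref{tiles} we read the
new values of $P$ and $L_\epsilon$:
\[
\begin{array}{c|c|cccc}
\text{top label}&P'&L'_+&L'_-&L'_0&L'_\tz\\\hline
0&P&P&0&0&0\\
-&P(G'+t_-G)&t_-M_\tz&P&M_+&0\\
+&P(R+t_+R')&M_+&M_0&0&t_+P\\
\tz&PRG'&0&M_+&0&0
\end{array}
\]
We must check that $P'=L'_++L'_-G'+L'_\tz R'$ and $L'_0G'=L'_-RG'$. In each line, the first
equality is trivial or is one of \eqref{aux}. The second is trivial for the label $0$, and is the
middle identity of \eqref{aux} for the label $-$. For the labels $+$ and $\tz$ it reads
\[
M_0RG'=L_-R^2G'=0,\qquad M_+RG'=PR^2G'-L_-RG'RG'=0,
\]
where we used \eqref{aux} and \eqref{sq}.
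\end{proof}

We apply $\Psi$ to this identity in two situations. If $t_+=t_-=0$, iteration gives
\begin{equation}\label{cons}
\Psi(f)=\sum_g Z(f,g)\,\Psi(g),
\end{equation}
where $g$ runs over the states of any fixed level below $f$. If instead $y=z=0$, the tile
$\gamma_0$ is excluded, and $\varphi_{p-1}=\varphi_p/x$, $\chi_{q-1}=-\chi_q/\xi$. For one row,
with $t_+=0$ or $t_-=0$, and a state $f$ without $\tz$, we then get
\begin{equation}\label{eigen}
\prod_{i=1}^k\Bigl(1+\frac{t_-}{x_i}\Bigr)\prod_{j=1}^l\Bigl(1-\frac{t_+}{\xi_j}\Bigr)\,\Psi(f)
=\sum_g Z(f,g)\,\Psi(g),
\end{equation}
since a symmetric factor can be taken out of $\Alt$.

\section{Transfer matrices and proof of the commutation theorem}\label{commut}
In this section $y=z=0$. A {\em Fock state}\/ is a labelling of one level by $-,0,+$ which equals
$-$ far to the left and $+$ far to the right. The $(f,g)$ entry of a transfer matrix is the total
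weight of the tilings of a row with Fock states $f$ on top and $g$ at the bottom, under the
following rules:
\[
\begin{array}{c|cccl}
&\text{tiles}&\text{far left}&\text{far right}&\text{weight}\\\hline
\T&\alpha,\beta&\alpha_-&\alpha_+&1\\
\Tt_+(u)&\alpha,\beta,\gamma_+&\alpha_-&\gamma_+&u\text{ per red line avoiding }\gamma_+\\
\Tt_-(u)&\alpha,\beta,\gamma_-&\gamma_-&\alpha_+&u\text{ per green line avoiding }\gamma_-
\end{array}
\]
These are the matrices of \cite[\S\S3.5--3.6]{ZJ}. There the weight $u$ of $\Tt_\pm(u)$ is given to
each pair of tiles $\alpha_\pm$ or $\beta_\pm$, which amounts to the same thing. Each matrix is
also composed there with a translation by half an edge, so that $\T$ gives two matrices $\T_\pm$.
Translations commute with all our matrices, so we omit them.

\begin{theorem}[{\cite[Theorem 1]{ZJ}}]\label{commthm}
For all $\epsilon,\epsilon'\in\{+,-\}$,
\[
[\Tt_\epsilon(u),\Tt_{\epsilon'}(v)]=0,\qquad [\Tt_\epsilon(u),\T]=0.
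\]
\end{theorem}
\begin{proof}
First suppose that there are finitely many particles, and consider two rows, each with its own
parameters $t_\pm$, one of which is zero. Applying \eqref{eigen} twice shows that
$\sum_gZ(f,g)\Psi(g)$, with $g$ two levels below $f$, is unchanged when the parameters of the two
rows are exchanged. By Lemma \ref{lead}, so is each $Z(f,g)$. With $N$ lines of each color, the
weight defining $\Tt_\pm(u)$ is $u^N$ times the weight with $t_\pm=1/u$ and $t_\mp=0$, and $\T$
corresponds to $t_+=t_-=0$. This proves the theorem for finitely many particles.

Now fix Fock states $f$ and $g$, two levels apart, and two transfer matrices. We may assume that
there is a tiling between $f$ and $g$ for at least one order of the two rows. Number the green lines
from the right and the red lines from the left. By section \ref{paths}, the change of $p$ along a
green line is at least $-1$ in a row $\Tt_-$ and at least $0$ in the other rows, and the lines far
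to the left attain this minimum. The same holds for $q$ along red lines, with $\Tt_+$ in place of
$\Tt_-$.

So there is an $N$ such that all lines numbered $N$ or more have the least possible total change
over the two rows. This is a property of $f$ and $g$, and it forces the paths of these lines in
every tiling, for either order of the rows. Every line stays within half an edge of the horizontal
range spanned by its endpoints. After increasing $N$, the forced lines therefore never meet the
other color.

Erasing the lines numbered more than $N$ is then a bijection onto the tilings between the truncated
states. Its inverse puts them back in the empty regions beyond the two $N$th lines, whose paths are
still forced. The erased lines have weight $1$, so we are reduced to the first case.
\end{proof}

\section{Puzzles and product formulae}\label{product}
In this section $t_+=t_-=0$. We fix $n=k+l$ and write $[n]=\{1,\ldots,n\}$.

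\subsection{Factorial Schur functions}
For a partition $\lambda$ with at most $k$ parts, let $I(\lambda)=\{\lambda_i+k+1-i: 1\le i\le k\}$.
The factorial Schur function is
\[
s_\lambda(x|y)=a_{I(\lambda)}/a_{[k]},\qquad\text{where}\quad a_{[k]}=\prod_{i<i'}(x_{i'}-x_i).
\]
This is the usual definition, equivalent to the sum over tableaux used in \cite{ZJ}; see
\cite[6th variation]{Mac}. At $y=0$ it is the Schur polynomial. The partition $\lambda$ fits in the
$k\times l$ rectangle exactly when $I(\lambda)\subset[n]$. We then set
$J(\lambda)=[n]\setminus I(\lambda)$, and encode $\lambda$ by the string with $-$ at the positions
$I(\lambda)$ and $+$ at the positions $J(\lambda)$.

Write $\bar q=n+1-q$, $\bar K=\{\bar q:q\in K\}$ and $\bar z=(z_n,\ldots,z_1)$. For $l$-element
sets $K,J\subset[n]$, let $E_{K,J}(z)$ be the coefficient of $b_J$ in $b_K\Pi$. It is a symmetric
polynomial in the $x_i$. The next lemma is a form of the dual Cauchy identity.

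\begin{lemma}\label{cauchy}
For $\lambda$ in the $k\times l$ rectangle,
\[
E_{[l],J(\lambda)}(z)=s_\lambda(x|z),\qquad
E_{\overline{J(\lambda)},J(\varnothing)}(z)=s_\lambda(x|\bar z).
\]
\end{lemma}
\begin{proof}
Consider the $n\times n$ determinant with entries $(t-z_1)\cdots(t-z_{q-1})$, with rows $q\in[n]$
and columns $t=\xi_1,\ldots,\xi_l,x_1,\ldots,x_k$. It is a Vandermonde determinant, equal to
$(-1)^{\binom l2}a_{[k]}b_{[l]}\Pi$. Its Laplace expansion along the first $l$ columns is
$(-1)^{\binom l2}a_{[k]}\sum_\lambda s_\lambda(x|z)b_{J(\lambda)}$. This proves the first formula.

Let $h(\xi)=\prod_i(x_i-\xi)$. Newton's interpolation formula reads
\[
h\chi_q=\sum_{q'\ge q}H_{q,q'}\chi_{q'},\qquad H_{q,q'}=(-1)^{q'-q}\,h[z_q,\ldots,z_{q'}],
\]
where the bracket denotes a divided difference. Since $\Pi=\prod_jh(\xi_j)$, the coefficient
$E_{K,J}$ is the minor of the triangular matrix $H$ with rows $K$ and columns $J$. Divided
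differences are symmetric in their nodes, so $H_{q,q'}(z)=H_{\bar q',\bar q}(\bar z)$, and hence
$E_{K,J}(z)=E_{\bar J,\bar K}(\bar z)$. As $\overline{J(\varnothing)}=[l]$, the second formula
follows from the first.
\end{proof}

\subsection{Puzzles}
The {\em rhombus}\/ is the union of the cells $(p,q)$ with $p,q\in[n]$. It extends from level $1$
to level $2n+1$, and the {\em triangle}\/ is its part above level $n+1$. A {\em puzzle}\/ is a
tiling of either region by the tiles $\alpha,\beta,\gamma_0$, with boundary labels $\pm$. From
bottom to top, the edges of the NW and SE sides are numbered by $p$, and those of the NE and SW
sides by $q$. A label $-$ on the first two sides is green, and a label $+$ on the last two is red.

Fix $\mu$ in the $k\times l$ rectangle and an $l$-element set $K\subset[n]$. Let $f$ be the state on
level $2n+1$ with green particles at $p\in I(\mu)$ and red particles at $q\in K$. The green
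particles are left of the top vertex of the rhombus and the red ones are right of it. So
\eqref{sep} and \eqref{cons} give
\begin{equation}\label{master}
a_{I(\mu)}\,b_K\,\Pi=\sum_gZ(f,g)\,\Psi(g),
\end{equation}
where we let $g$ run over the states of level $1$, or over those of level $n+1$. By section
\ref{paths}, only states whose green particles have $p\ge1$ and whose red particles have $q\ge1$
contribute. Call such a state {\em inner}\/ if these indices are also at most $n$.

\begin{lemma}\label{inner}
If $g$ is not inner, the expansion of $\Psi(g)$ contains no $a_Ib_J$ with $I,J\subset[n]$. If $g$
is inner, $Z(f,g)$ is the total weight of the tilings of the rhombus (for level $1$) or of the
triangle (for level $n+1$) whose boundary labels are obtained by drawing straight lines from the
particles of $f$ and $g$.
\end{lemma}
\begin{proof}
In the first case, the bracket in \eqref{psi} is a polynomial divisible by some
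$\varphi_{n+1}(x_i)$ or $\chi_{n+1}(\xi_j)$. The multiples of $\varphi_{n+1}$ are spanned by the
$\varphi_p$ with $p>n$, and likewise for $\chi_{n+1}$.

In the second case, section \ref{paths} shows that green lines stay in the cells with $p\in[n]$ and
red lines in the cells with $q\in[n]$. The two colors can thus meet only inside the rhombus. Outside
it all lines are straight and all tiles have weight $1$. Conversely, each tiling of the region
extends uniquely by straight lines.
\end{proof}

\subsection{The Molev--Sagan problem}
\begin{theorem}[{\cite[\S6]{KT}, \cite[\S\S6.3--6.4]{ZJ}}]\label{msthm}
Let $\lambda,\mu,\nu$ fit in the $k\times l$ rectangle. The coefficient of $s_\nu(x|y)$ in
$s_\lambda(x|z)s_\mu(x|y)$ is the total weight of the rhombus puzzles with sides
\[
\mathrm{NW}=\mu,\qquad \mathrm{SE}=\nu,\qquad \mathrm{SW}=\lambda,\qquad \mathrm{NE}={+^l}{-^k},
\]
all read from bottom to top. It is also the total weight, with $z$ replaced by $\bar z$, of the
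rhombus puzzles with the same NW and SE sides, with $\lambda$ on the NE side and ${+^l}{-^k}$ on the
SW side, these two being read from top to bottom.
\end{theorem}
\begin{proof}
Use \eqref{master} on level $1$. There the red particles have $q\ge1$, hence $p\le0$, so they are
left of the green ones, and $\Psi(g)=a_Ib_J$ by \eqref{sep}. Compare the coefficients of
$a_{I(\nu)}b_J$, for $J\subset[n]$. By Lemma \ref{inner}, the coefficient of $s_\nu(x|y)$ in
$E_{K,J}(z)\,s_\mu(x|y)$ is the total weight of the puzzles with NW side $\mu$, SE side $\nu$, and
labels $+$ at $K$ on the NE side and at $J$ on the SW side. The two statements are the two cases of
Lemma \ref{cauchy}.
\end{proof}

If $\lambda_1+\mu_1\le l$, as is assumed in \cite{ZJ}, then $s_\lambda(x|z)a_{I(\mu)}$ has degree
less than $n$ in each $x_i$, so no other $\nu$ occurs in the product. The second family of puzzles
is that of \cite[\S6.4]{ZJ}, rotated by $180$ degrees.

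{\em Remark}: the proof evaluates rhombus puzzles with four arbitrary sides. For other results on
puzzles of this shape, see \cite{And}.

\subsection{The Knutson--Tao problem}
We now set $z_q=y_{n+1-q}$, so that the equivariant piece in the cell $(p,q)$ has weight
$y_p-y_{n+1-q}$.

\begin{theorem}[{\cite{KT}, \cite[\S6.5]{ZJ}}]\label{ktthm}
Let $\lambda,\mu,\nu$ fit in the $k\times l$ rectangle. The coefficient of $s_\nu(x|y)$ in
$s_\lambda(x|y)s_\mu(x|y)$ is the total weight of the triangular puzzles with left side $\mu$,
right side $\lambda$ and base $\nu$, all read from left to right.
\end{theorem}
\begin{proof}
Use \eqref{master} on level $n+1$, with $K=\overline{J(\lambda)}$, and take the coefficient of
$a_{I(\nu)}b_{J(\varnothing)}$. On the left, by Lemma \ref{cauchy} and since $\bar z=y$, we get the
coefficient in the statement.

On the right only inner states contribute, by Lemma \ref{inner}. They have no label $\tz$, because
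$y_p-z_q=0$ on level $n+1$. Their $n$ particles therefore fill the $n$ edges of the base and encode
a partition $\nu'$. For such a state $g$, the set $J^*$ of Lemma \ref{lead} is
$\{k+1,\ldots,n\}=J(\varnothing)$. So the coefficient of $a_{I(\nu)}b_{J(\varnothing)}$ in $\Psi(g)$
is $1$ if $\nu'=\nu$ and $0$ otherwise. What remains is $Z(f,g)$ for $\nu'=\nu$, which is the total
weight of the puzzles.
\end{proof}

\subsection{Littlewood--Richardson coefficients}
Setting $y=0$ excludes the tile $\gamma_0$, and Theorem \ref{ktthm} becomes the following.

\begin{corol}[{\cite{KTW}, \cite[Theorem 4]{ZJ}}]
The number of triangular puzzles made of tiles $\alpha,\beta$, with left side $\mu$, right side
$\lambda$ and base $\nu$, is the Littlewood--Richardson coefficient $c^\nu_{\mu,\lambda}$.
\end{corol}

In \cite{ZJ} this is stated in terms of the matrix $\T$, and we end with the translation. Let
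$\ket\nu$ be the Fock state on level $n+1$ which reads $\nu$ on the base of the triangle, $-$ to its
left and $+$ to its right. Above this level, green lines have $p\le n$ and red lines have $q\le n$,
so the colors meet only in the triangle and all lines are straight outside it. For $m\ge n$, each
Fock state occurring in $\T^m\ket\nu$ thus has its green particles to the left of its red ones. The
green particles encode the left side $\mu$ of a puzzle, and the red ones encode its right side
$\lambda$. The coefficient of this state is the number of such puzzles, which is
$c^\nu_{\mu,\lambda}$.

\begin{thebibliography}{KTW}
\bibitem[And]{And} P.~Anderson, \emph{Commutative properties of Schubert puzzles with convex
polygonal boundary shapes}, arXiv:2404.06320.
\bibitem[BG]{BG} N.~Bergeron and A.~M.~Garsia, \emph{Sergeev's formula and the
Littlewood--Richardson rule}, Linear and Multilinear Algebra \textbf{27} (1990), 79--100.
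\bibitem[FGX]{FGX} N.~J.~Y.~Fan, P.~L.~Guo and R.~Xiong, \emph{Bumpless pipe dreams meet puzzles},
arXiv:2309.00467.
\bibitem[Kal]{Kal} P.~A.~Kalugin, \emph{The square-triangle random-tiling model in the
thermodynamic limit}, J. Phys. A \textbf{27} (1994), 3599--3614.
\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{Puzzles and (equivariant) cohomology of
Grassmannians}, Duke Math. J. \textbf{119} (2003), 221--260.
\bibitem[KTW]{KTW} A.~Knutson, T.~Tao and C.~Woodward, \emph{The honeycomb model of
$GL_n(\mathbb C)$ tensor products II: Puzzles determine facets of the Littlewood--Richardson cone},
J. Amer. Math. Soc. \textbf{17} (2004), 19--48.
\bibitem[KZJ]{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability I:
invariant trilinear forms}, arXiv:1706.10019.
\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge
structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5}
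(2011), 231--352.
\bibitem[Kre]{Kre} V.~Kreiman, \emph{Equivariant Littlewood--Richardson skew tableaux}, Trans. Amer.
Math. Soc. \textbf{362} (2010), 2589--2617.
\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Schur functions: theme and variations}, S\'em. Lothar.
Combin. \textbf{28} (1992), 5--39.
\bibitem[MS]{MS} A.~I.~Molev and B.~E.~Sagan, \emph{A Littlewood--Richardson rule for factorial
Schur functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4429--4443.
\bibitem[Pur]{Pur} K.~Purbhoo, \emph{Puzzles, tableaux, and mosaics}, J. Algebraic Combin.
\textbf{28} (2008), 461--480.
\bibitem[Ste]{Ste} J.~R.~Stembridge, \emph{A concise proof of the Littlewood--Richardson rule},
Electron. J. Combin. \textbf{9} (2002), N5.
\bibitem[Vak]{Vak} R.~Vakil, \emph{A geometric Littlewood--Richardson rule}, Ann. of Math.
\textbf{164} (2006), 371--422.
\bibitem[Wid]{Wid} M.~Widom, \emph{Bethe ansatz solution of the square-triangle random tiling
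model}, Phys. Rev. Lett. \textbf{70} (1993), 2094--2097.
\bibitem[ZJ]{ZJ} P.~Zinn-Justin, \emph{Littlewood--Richardson coefficients and integrable tilings},
Electron. J. Combin. \textbf{16} (2009), R12. Numbering refers to arXiv:0809.2392.
\end{thebibliography}
\end{document}
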